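\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\psh}{{\rm PSH}}
\newcommand{\vol}{{\rm Vol}}
\newcommand{\NS}{{\rm NS}_{\mathbb R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\tc}{\tilde\chi}
\newcommand{\db}{\bar\partial}

\title{On the size of the singularities of full mass currents in big cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
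\maketitle

\begin{abstract}
Darvas, Di Nezza and Lu proved that a full mass potential in a big class has the Lelong numbers of the potential with minimal singularities. We find the remainder term in their theorem. First, for real divisor classes on a projective manifold defined over a number field, we obtain a remainder that is optimal in each of the weighted energy classes exhausting the full mass class. The main step is the bound $V_{\eta+\vep\omega}\geq -C\vep^{-n}$ for nef classes $\{\eta\}$. Second, we show that the arithmetic hypothesis cannot be removed: in every dimension $n\geq3$ there is no universal remainder, even for big line bundles. Third, we show that the estimates hold for almost every complex projective manifold, with a logarithmic restriction on the weight.
\end{abstract}

\section{Introduction and main results}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let $\theta$ be a smooth closed $(1,1)$-form whose class is big. Since \cite{GZ07,BEGZ}, degenerate Monge--Amp\`ere equations have been solved in the class $\Ec(X,\theta)$ of potentials with full mass, and one wants to know how singular these potentials are. The point of comparison is $V_\theta$, the largest non-positive $\theta$-psh function.

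Darvas, Di Nezza and Lu \cite[Theorem 1.1]{DDL1} showed that every $\varphi\in\Ec(X,\theta)$ has the Lelong numbers and multiplier ideals of $V_\theta$. They also showed that $\Ec(X,\eta)\cap\psh(X,\theta)\subset\Ec(X,\theta)$ if $\{\eta\}$ is big and nef. Writing $S(u,x,r)$ for the maximum of $u$ on the closed coordinate ball $B(x,r)$, their statement on Lelong numbers reads
\begin{equation}\label{eq:DDL}
S(\varphi,x,r)=\nu(V_\theta,x)\log r+o(|\log r|),\qquad r\to0.
\end{equation}
In a big and nef class, their statement on multiplier ideals says that the volume of $\{\varphi<-t\}$ decays faster than every exponential.

This theorem has been extended to prescribed singularities \cite{DDL2} and to mixed products \cite{Vu1,Su}. The mass lost through an excess Lelong number is estimated in \cite{Vu2,Xia}. These results give no rate in \eqref{eq:DDL}. In a K\"ahler class a rate follows from the Moser--Trudinger inequalities of \cite{BB,DGL}, but in a big class such inequalities only control the difference $\varphi-V_\theta$ \cite{DTT}. The obstacle is $V_\theta$ itself. It can be unbounded in a big and nef class \cite[Example 5.4]{BEGZ}, and its polar set need not be closed \cite{Polar}. It has been described in special geometries \cite{Ko,HK}, but we know of no earlier rate in \eqref{eq:DDL} for $V_\theta$ that applies to general divisor classes in arbitrary dimension.

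We show that the existence of a rate is a Diophantine matter. Recall that $\Ec(X,\theta)$ is the union of the energy classes $\Ec_\chi(X,\theta)$ over the convex weights $\chi\in\mathcal W^-$ (see Section 2.1). Put
\[
\tc(t):=-\chi(-t),\qquad R_\chi:=\text{the inverse function of }\ t\mapsto t\,\tc(t)^{1/n}.
\]
Then $R_\chi(s)=o(s)$. For the class $\Ec^p$, $0<p\leq1$, we have $\tc(t)=t^p$ and $R_\chi(s)=s^{n/(n+p)}$. We denote by $\NS(X)$ the real span of the classes of line bundles.

\begin{theorem}\label{thm:main}
Let $X$ be a projective manifold of dimension $n$ defined over $\Qb$, and let $\chi\in\mathcal W^-$.

\noindent(i) If $\{\theta\}\in\NS(X)$ is big, $\varphi\in\Ec_\chi(X,\theta)$ and $x\in X(\Qb)$, then
\[
S(\varphi,x,r)=\nu(V_\theta,x)\log r+O\big(R_\chi(|\log r|)\big).
\]
(ii) If $\{\eta\}\in\NS(X)$ is big and nef and $\varphi\in\Ec_\chi(X,\eta)$, then $S(\varphi,x,r)=O(R_\chi(|\log r|))$ uniformly in $x\in X(\CC)$, and there are $c,C>0$ such that
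\begin{equation}\label{eq:vol}
\int_{\{\varphi<-t\}}\omega^n\leq C\exp\big(-c\,t\,\tc(t)^{1/n}\big),\qquad t\geq1.
\end{equation}
If moreover $\varphi\in\psh(X,\theta)$, where $\{\theta\}$ is any big class, then
\begin{equation}\label{eq:tail}
\int_{\{\varphi\geq-t\}}\theta_\varphi^n\geq\vol(\{\theta\})-C\,\tc(t)^{-1/n},\qquad t\geq1.
\end{equation}
(iii) For no weight $\chi$ can $R_\chi$ be replaced in (i) or (ii) by a function $\rho=o(R_\chi)$.
\end{theorem}

For example, if $\varphi\in\Ec^1(X,\eta)$ then $\exp(c|\varphi|^{1+1/n})$ is integrable for some $c>0$. This is the same exponent as in a K\"ahler class.

Theorem \ref{thm:main}(ii) rests on an effective form of nefness, which does not require bigness.

\begin{theorem}\label{thm:nef}
Let $X$ be as in Theorem \ref{thm:main} and let $\{\eta\}\in\NS(X)$ be nef. Then
\[
V_{\eta+\vep\omega}\geq-C\vep^{-n},\qquad 0<\vep\leq1.
\]
If $\{\eta\}$ is also big, $\psi\leq-1$ and $\eta+dd^c\psi$ is a K\"ahler current, then $V_\eta\geq-C(-\psi)^{n/(n+1)}$.
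\end{theorem}

Here is the idea of the proof. We approximate $m\{\eta\}$ by a line bundle $L$ and resolve $L$ by a Koszul complex of very positive bundles. On global sections, the differentials are matrices of rank $O(m^n)$ with algebraic entries of logarithmic height $O(m)$. By Liouville's inequality their non-zero singular values are at least $\exp(-Cm^{n+1})$. This gives an estimate for $\db$ on $L$, for a metric with no curvature assumption. From it we get, at each point, a section of $L$ that is not too small there. Bounding singular values by an integral minor is a familiar device, used for instance by L\"uck \cite{Lu}. The use of Koszul complexes with $L^2$ estimates goes back to H\"ormander \cite{Ho}.

One would like Theorem \ref{thm:main} to hold on every compact K\"ahler manifold. This is false, and in that generality \eqref{eq:DDL} cannot be improved at all.

\begin{theorem}\label{thm:norate}
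Let $n\geq3$ and let $\rho:[1,\infty)\to[1,\infty)$ satisfy $\rho(s)=o(s)$. There exist a rational projective manifold $X$ of dimension $n$, a point $x\in X$, a big and nef class $\{\eta\}\in\NS(X)$, and a big line bundle with curvature form $\theta$, such that both $u=V_\eta$ and $u=V_\theta$ satisfy
\[
\liminf_{r\to0}\frac{S(u,x,r)-\nu(u,x)\log r}{\rho(|\log r|)}=-\infty.
\]
\end{theorem}

The construction starts from Lesieutre's discovery that nefness of real divisors is not an open condition on blowups of $\PP^2$ at ten points \cite{Les}. A similar contrast between Liouville and algebraic parameters is known for Green currents of birational maps \cite{Fa,JR}.

Every complex projective manifold is a fiber of a family defined over $\Qb$. Our last result says that in such a family the bad fibers are rare.

\begin{theorem}\label{thm:ae}
Let $\mathcal X\to W$ be a smooth projective morphism with connected fibers between smooth varieties over $\Qb$. For almost every $b\in W(\CC)$, parts (i) and (ii) of Theorem \ref{thm:main} hold on $X_b$ for all $\chi\in\mathcal W^-$ with $\tc(t)=O(t/\log t)$, with $\overline{\QQ(b)}$ in place of $\Qb$. In particular they hold for $\Ec^p$, $0<p<1$.
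\end{theorem}

Some questions remain. We do not claim that the exponent in Theorem \ref{thm:nef} is optimal, although it suffices for the optimal remainder in Theorem \ref{thm:main}. Our method does not reach classes outside $\NS(X)$. For classes that are not nef, it treats Lelong numbers but not the integrals defining multiplier ideals. Finally, in Theorem \ref{thm:norate} the nef class is irrational and the line bundle is not nef.

\paragraph{Organization of the paper.}
Section 2 reduces the problem to $V_\theta$ and proves Theorem \ref{thm:main}(iii). Section 3 contains the arithmetic estimates. Theorem \ref{thm:nef} and the rest of Theorem \ref{thm:main} are proved in Section 4, and Theorems \ref{thm:norate} and \ref{thm:ae} in Section 5.

\section{Weighted energy classes}

In this section $(X,\omega)$ is any compact K\"ahler manifold and $\{\theta\}$ is big. We use $dd^c=\frac i\pi\partial\db$, and $c,C$ denote positive constants that may change from line to line.

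\subsection{Background}

We write $\theta_\varphi^n$ for the non-pluripolar Monge--Amp\`ere measure of $\varphi\in\psh(X,\theta)$. By definition $\varphi\in\Ec(X,\theta)$ if its mass is $\vol(\{\theta\})$. The set $\mathcal W^-$ consists of the continuous convex increasing functions $\chi$ on $(-\infty,0]$ with $\chi(0)=0$ and $\chi(-\infty)=-\infty$. The class $\Ec_\chi(X,\theta)$ consists of the $\varphi\in\Ec(X,\theta)$ with $\int_X\tc(|\varphi-V_\theta|)\,\theta_\varphi^n<\infty$. These classes exhaust $\Ec(X,\theta)$ \cite[Proposition 2.11]{BEGZ}. Since $\tc$ is concave,
\begin{equation}\label{eq:concave}
\tc(\lambda t)\leq\lambda\tc(t)\quad(\lambda\geq1),\qquad\text{and so}\qquad\tc(t)\leq Ct\quad(t\geq1).
\end{equation}

We use the following known results.
\begin{enumerate}
\item[(F1)] The $\omega$-psh functions with supremum $0$ form a compact subset of $L^1$. On a compact family of $\omega$-psh functions one has $\int_Xe^{-cu}\omega^n\leq C$. The analogous bound holds locally for compact families of psh functions \cite{GZ17}.
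\item[(F2)] Every non-pluripolar measure of mass $\vol(\{\theta\})$ equals $\theta_w^n$ for some $w\in\Ec(X,\theta)$ \cite[Theorem A]{BEGZ}.
\item[(F3)] For $u,v\in\psh(X,\theta)$ one has \cite[Corollary 2.3]{BEGZ}
\[
\int_{\{u<v\}}\theta_v^n\leq\vol(\{\theta\})-\int_{\{u\geq v\}}\theta_u^n.
\]
\item[(F4)] If $\varphi\in\Ec(X,\theta)$, $v\in\psh(X,\theta)$ and $v\leq\varphi$ a.e.\ for $\theta_\varphi^n$, then $v\leq\varphi$ \cite[Proposition 2.4]{DDL1}.
\item[(F5)] If a closed positive $(1,1)$-current has zero generic Lelong number along a connected submanifold $Z$, then its class is pseudoeffective on $Z$. This follows from Demailly's regularization \cite{Dem92}.
\end{enumerate}

We fix a finite atlas and $r_0\in(0,1/e)$ such that every $x$ has a chart containing $B(x,9r_0)$. Let $M(u,x,r)$ be the mean of $u$ over $B(x,r)$.

\begin{lemma}\label{lem:balls}
Given $A>0$ there is $C$ such that, for $u\in\psh(X,A\omega)$, $x\in X$ and $r\leq r_0$,
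\[
\sup_Xu-C|\log r|\leq M(u,x,r)\leq S(u,x,r)\leq M(u,x,r)+C.
\]
\end{lemma}

\begin{proof}
Normalize $\sup_Xu=0$ and add a bounded local potential of $A\omega$, so that $u$ is psh. Then $S(r):=S(u,x,r)$ is convex and increasing in $\log r$. By (F1) it is uniformly bounded on $[r_0,9r_0]$, so its slope is at most $C$ for $r\leq3r_0$. In particular $S(r)\geq-C|\log r|$. Choose $y\in B(x,r)$ with $u(y)=S(r)$. Since $B(x,r)\subset B(y,2r)\subset B(x,3r)$, the mean value inequality for $u-S(3r)\leq0$ gives
\[
-C\leq S(r)-S(3r)\leq4^{-n}\big(M(u,x,r)-S(3r)\big).\qedhere
\]
\end{proof}

The same convexity shows that $S(u,x,r)\leq\nu(u,x)\log r+O(1)$, and that a change of coordinates alters $S$ by $O(1)$.

\subsection{Reduction to the envelope}

The next lemma is a form of the Moser--Trudinger inequalities of \cite{DGL,DTT}. We include a short proof.

\begin{lemma}\label{lem:MT}
Let $\varphi\in\Ec_\chi(X,\theta)$. There is $C_0$ such that, for every large $t$, some $w\in\psh(X,\theta)$ with $\sup_Xw=0$ satisfies
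\[
\varphi\geq V_\theta+\vep w-t,\qquad\text{where }\ \vep=C_0\,\tc(t)^{-1/n}.
\]
\end{lemma}

\begin{proof}
We may assume $\varphi\leq V_\theta$. Let $\mu$ be the restriction of $\theta_\varphi^n$ to $\{\varphi<V_\theta-t\}$, so that $\mu(X)\leq C/\tc(t)$. If $\mu=0$, then (F4) allows us to take $w=V_\theta$. Otherwise use (F2) to solve $\theta_w^n=\vol(\{\theta\})\,\mu/\mu(X)$ with $\sup_Xw=0$. For a suitable $C_0$ we have $\vep^n\theta_w^n\geq2\mu$, and $\vep<1$ for large $t$.

The function $v=(1-\vep)V_\theta+\vep w-t$ satisfies $v\leq V_\theta-t$ and $\theta_v^n\geq2\mu$. As $\varphi$ has full mass, (F3) gives
\[
2\int_{\{\varphi<v\}}\theta_\varphi^n\leq\int_{\{\varphi<v\}}\theta_v^n\leq\int_{\{\varphi<v\}}\theta_\varphi^n.
\]
So these integrals vanish, and (F4) yields $\varphi\geq v\geq V_\theta+\vep w-t$.
\end{proof}

\begin{coro}\label{cor:reduce}
If $\varphi\in\Ec_\chi(X,\theta)$, then $S(\varphi,x,r)=S(V_\theta,x,r)+O(R_\chi(|\log r|))$ uniformly in $x$.
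\end{coro}

\begin{proof}
The upper bound is clear. Taking means in Lemma \ref{lem:MT} and using Lemma \ref{lem:balls}, we get $S(\varphi,x,r)\geq S(V_\theta,x,r)-C-C\vep|\log r|-t$. For $t=R_\chi(|\log r|)$ we have $\vep|\log r|=C_0t$.
\end{proof}

\begin{lemma}\label{lem:absorb}
If $\psi\leq0$ and $\theta+dd^c\psi\geq a\omega$ with $a>0$, then $V_\theta\geq V_{\theta+a\vep\omega}+\vep\psi$ for $0<\vep\leq1$.
\end{lemma}

\begin{proof}
The function $(1-\vep)V_{\theta+a\vep\omega}+\vep\psi$ is $\theta$-psh, non-positive, and at least $V_{\theta+a\vep\omega}+\vep\psi$.
\end{proof}

\subsection{Optimality of the remainder}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Write $R=R_\chi$. This function increases, while $R(s)/s=\tc(R(s))^{-1/n}$ decreases to $0$. Choose $0=s_0<s_1<s_2<\cdots$ tending to infinity, with $R(s_1)\leq s_1$ and $\rho(s_k)\leq4^{-k}R(s_k)$ for $k\geq1$. Set
\[
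g(s)=\sum_{k\geq1}2^{-k}R(s_k)\min(s/s_k,1).
\]
Then $g$ is concave, $0\leq g'\leq1$, and
\[
2^{-k}R(s_k)\leq g(s_k)\leq R(s_k),\qquad g'\leq2^{1-k}R(s_k)/s_k\ \text{ on }(s_{k-1},s_k).
\]
On $\PP^n\supset\CC^n$ take $\omega=\frac12dd^c\log(1+|z|^2)$ and $y=\frac12\log(1+|z|^{-2})$. The function $\varphi=-g(y)$ is $\omega$-psh and locally bounded away from $0$. For almost every $s$, the Monge--Amp\`ere mass of the ball $\{y>s\}$ is $(e^{-2s}+(1-e^{-2s})g'(s))^n$. This tends to $0$, so $\varphi$ has full mass. Moreover
\[
\int\tc(-\varphi)\,\omega_\varphi^n\leq2^n\int_0^\infty e^{-2ns}\,d(\tc\circ g)(s)+2^n\sum_{k\geq1}\Big(\frac{2^{1-k}R(s_k)}{s_k}\Big)^n\tc(R(s_k)).
\]
The integral on the right is finite by \eqref{eq:concave}, and the $k$-th term of the series is $2^{(1-k)n}$. Thus $\varphi\in\Ec_\chi(\PP^n,\omega)$, whereas $S(\varphi,0,e^{-s_k})\leq-g(s_k)\leq-2^k\rho(s_k)$.
\end{proof}

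\section{Sections of line bundles over number fields}

\subsection{A Koszul resolution and its minors}

Let $X$ be projective and defined over an algebraically closed field $K\subset\CC$, and fix $x_0\in X(K)$. The N\'eron--Severi group does not change under extensions of algebraically closed fields. So we can choose very ample line bundles $B_1,\dots,B_l$ over $K$ whose classes span $\NS(X)$. Give them smooth metrics with K\"ahler curvature forms $\omega_i$, and put
\[
A=B_1\otimes\dots\otimes B_l,\qquad\omega=\sum\omega_i,\qquad B^k=B_1^{k_1}\otimes\dots\otimes B_l^{k_l}.
\]
Throughout this section $m$ is a large integer and $L=B^k$, where $k\in\ZZ^l$ and $\max|k_i|\leq m$. \emph{All constants are independent of $m$ and $k$.} Norms of sections and forms are $L^2$ norms.

Let $s_0,\dots,s_N$ be a basis of $H^0(X,A)$ defined over $K$, with $s_0(x_0)\neq0$. The vector $\sigma=(s_0^{2m},\dots,s_N^{2m})$ vanishes nowhere, so we have an exact complex of vector bundles
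\[
0\to L=F^0\xrightarrow{\ \delta\ }F^1\xrightarrow{\ \delta\ }F^2\to\cdots,\qquad F^j=\Lambda^j\CC^{N+1}\otimes L\otimes A^{2mj},\qquad\delta=\sigma\wedge\cdot\,.
\]
Contraction with $\sigma^*/|\sigma|^2$ is a smooth map $h$ with $\delta h+h\delta={\rm id}$. We let $\delta$ and $h$ act on the coefficients of forms, so that $\delta$ commutes with $\db$. Since $|\sigma|\geq e^{-Cm}$, the maps $\delta$, $h$ and $\db h$ are pointwise bounded by $e^{Cm}$.

For $j\geq1$, the bundle $F^j$ is an orthogonal sum of copies of a line bundle $B^{k'}$ with $m\leq k_i'\leq Cm$. This has three standard consequences \cite{Dem12,Laz}.
\begin{itemize}
\item A smooth $\db$-closed $F^j$-valued $(0,q)$-form $f$, with $q\geq1$, equals $\db u$ for a smooth $u$ with $\|u\|\leq C\|f\|$.
\item The space $\Hc^j:=H^0(X,F^j)$ has dimension at most $Cm^n$.
\item A non-zero element of $\Hc^j$ vanishes at $x_0$ to order at most $c_1(B^{k'})\cdot c_1(A)^{n-1}\leq C_1m$.
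\end{itemize}

Choose an affine neighborhood of $x_0$ on which the $B_i$ are trivialized over $K$. Embed it over $K$ in an affine space with coordinates $(z,w)$, so that $x_0=0$ and the tangent space is $\{w=0\}$. Then $z$ is a system of local coordinates at $x_0$. For $v\in\Hc^1$, let $\ell_\alpha(v)$ be the coefficient of $z^\alpha$ in the component of $v$ of index $0$. The \emph{maps of level $m$} are the non-zero maps among
\[
\delta:\Hc^j\to\Hc^{j+1}\quad(j\geq1),\qquad(\delta,\ell_\alpha):\Hc^1\to\Hc^2\oplus\CC\quad(|\alpha|\leq C_1m),
\]
for all choices of $k$. There are at most $m^C$ of them.

For a polynomial $Q=\sum a_\beta Y^\beta$ with integer coefficients, put $[Q]=\sum|a_\beta|2^{|\beta|}$. This norm is submultiplicative, and $2^{\deg Q}\leq[Q]$ if $Q\neq0$.

\begin{lemma}\label{lem:minor}
There is a finite tuple $\xi$ of elements of $K$ with the following property. For every map $T$ of level $m$ there is an integer polynomial $Q_T$ such that $Q_T(\xi)\neq0$, $[Q_T]\leq e^{Cm^{n+1}}$, and the smallest non-zero singular value of $T$ is at least
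\[
|Q_T(\xi)|\,e^{-Cm^{n+1}}.
\]
The same $\xi$ and $Q_T$ serve for every embedding of $K$ in $\CC$, with constants depending on the embedding.
\end{lemma}

\begin{proof}
The ring $\bigoplus_{k'\in\mathbb N^l}H^0(X,B^{k'})$ is the section ring of the ample tautological bundle on $\PP(\bigoplus B_i)$. It therefore has finitely many homogeneous generators of positive degree, defined over $K$. We include $s_0,\dots,s_N$ among them. In our chart they are polynomials $f_i(z,w)$. Near $x_0$, the manifold $X$ is the graph of the solution $w(z)$ of a system $w=\Phi(z,w)$, where $\Phi$ is polynomial over $K$ and vanishes to order at least two.

Let $\xi$ be the list of non-zero coefficients of $\Phi$ and of the $f_i$. Treat these coefficients as indeterminates and solve the system by iteration. We get
\[
f_i(z,w(z))=\sum_\alpha P_{i,\alpha}(\xi)z^\alpha,
\]
where the $P_{i,\alpha}$ have non-negative integer coefficients. Thus $[P_{i,\alpha}]=P_{i,\alpha}(2,\dots,2)$. The holomorphic implicit function theorem, applied with all coefficients equal to $2$, shows that $\sum_\alpha[P_{i,\alpha}]c^{|\alpha|}\leq C$ for some $c>0$. This sum is submultiplicative. Hence the coefficient of $z^\alpha$ in a product of $e$ generators has the form $P(\xi)$ with
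\begin{equation}\label{eq:taylor}
[P]\leq C^{e+|\alpha|}.
\end{equation}

The source of $T$ is spanned by the vectors $v$ whose only non-zero component is a product of at most $Cm$ generators. The dual of the target is spanned by linear forms $\ell$ of two kinds: the Taylor coefficients of order at most $C_1m$ of the components, and the projection to $\CC$ if that summand is present. We have $\|v\|,\|T\|\leq e^{Cm}$, and $\|\ell\|\leq e^{Cm}$ by Cauchy's estimates. By \eqref{eq:taylor}, each $\ell(Tv)$ equals $P(\xi)$ with $[P]\leq e^{Cm}$.

Let $r\leq Cm^n$ be the rank of $T$, and choose a non-zero minor $\det(\ell_i(Tv_j))_{i,j\leq r}$. This choice is purely algebraic. The minor equals $Q_T(\xi)$ with $[Q_T]\leq r!\,e^{Cmr}\leq e^{C'm^{n+1}}$. If $\lambda_1\geq\dots\geq\lambda_r>0$ are the non-zero singular values of $T$, then
\[
|Q_T(\xi)|\leq\lambda_1\cdots\lambda_r\prod_i\|\ell_i\|\,\|v_i\|\leq\lambda_r\,e^{Cmr}.\qedhere
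\]
\end{proof}

\subsection{Effective existence of sections}

Now let $K=\Qb$, and choose a positive integer $q$ such that all $q\xi_i$ are algebraic integers. Then $q^{\deg Q_T}Q_T(\xi)$ is a non-zero algebraic integer in a fixed number field. Its conjugates are bounded by $[Q_T]^C$, and their product has modulus at least $1$. This gives Liouville's inequality
\begin{equation}\label{eq:liouville}
|Q_T(\xi)|\geq e^{-Cm^{n+1}}.
\end{equation}
This is our only use of the hypothesis $K=\Qb$. By Lemma \ref{lem:minor}, for every map $T$ of level $m$,
\begin{equation}\label{eq:inverse}
\text{each $y$ in the image of $T$ has a preimage of norm at most }e^{Cm^{n+1}}\|y\|.
\end{equation}

\begin{prop}\label{prop:jet}
Suppose that $L$ has a section vanishing to order exactly $d$ at $x_0$. Then there is $s\in H^0(X,L)$ with $\sup_X|s|\leq1$ and
\[
\sup_{B(x_0,r)}|s|\geq r^de^{-Cm^{n+1}},\qquad r\leq r_0.
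\]
\end{prop}

\begin{proof}
The kernel of $\delta$ on $\Hc^1$ is $\sigma\cdot H^0(X,L)$. Since $s_0(x_0)\neq0$, some $\ell_\alpha$ with $|\alpha|=d\leq C_1m$ does not vanish on this kernel. So $(0,1)$ lies in the image of $(\delta,\ell_\alpha)$. By \eqref{eq:inverse} there is $s\in H^0(X,L)$ with $\ell_\alpha(\sigma s)=1$ and $\|\sigma s\|\leq e^{Cm^{n+1}}$. The mean value inequality gives $\sup_X|s|\leq e^{Cm^{n+1}}$. Cauchy's estimate for $s_0^{2m}s$ gives $\sup_{B(x_0,r)}|s|\geq r^de^{-Cm}$. It remains to normalize $s$.
\end{proof}

The constant here depends on the algebraic point $x_0$. To reach all complex points uniformly, we pass through an estimate for $\db$.

\begin{prop}\label{prop:dbar}
Let $1\leq q\leq n$ and suppose that $H^q(X,L)=0$. Then every smooth $\db$-closed $L$-valued $(0,q)$-form $f$ equals $\db v$ for a smooth $v$ with $\|v\|\leq e^{Cm^{n+1}}\|f\|$.
\end{prop}

\begin{proof}
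Put $u_0=f$. For $j=1,\dots,q$, solve
\[
\db u_j=\delta u_{j-1},\qquad\|u_j\|\leq e^{Cm}\|u_{j-1}\|,
\]
where $u_j$ is a smooth $F^j$-valued $(0,q-j)$-form. This is possible because each right-hand side is $\db$-closed, as $\db f=0$ and $\delta^2=0$. For the same reason $\delta u_q$ is holomorphic, and it is killed by $\delta$.

The complex $F^1\to F^2\to\cdots$ is an acyclic resolution of $L$. So the cohomology of $\Hc^\bullet$ at $\Hc^{q+1}$ is $H^q(X,L)=0$. By \eqref{eq:inverse} there is $g\in\Hc^q$ with $\delta g=\delta u_q$ and $\|g\|\leq e^{Cm^{n+1}}\|f\|$. Define
\[
v_{q-1}=h(u_q-g),\qquad v_{j-1}=h(u_j-\db v_j)\quad(j=q-1,\dots,1).
\]
We claim that $\delta(u_j-\db v_j)=0$ for $0\leq j\leq q-1$. First, $\delta v_{q-1}=u_q-g$, so $\delta\db v_{q-1}=\db u_q=\delta u_{q-1}$. Next, if the claim holds for some $j\geq1$, then $\delta v_{j-1}=u_j-\db v_j$, so $\delta\db v_{j-1}=\db u_j=\delta u_{j-1}$. This proves the claim. Since $\delta$ is injective on $F^0$, we get $f=\db v_0$.

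For the norm $\|u\|+\|\db u\|$, the operator $\db$ is bounded by $1$ and $h$ is bounded by $e^{Cm}$. The estimate for $v=v_0$ follows.
\end{proof}

\begin{prop}\label{prop:free}
Suppose that $H^q(X,L\otimes A^{-q})=0$ for $1\leq q\leq n$. Then for every $x\in X(\CC)$ there is $s\in H^0(X,L)$ with $\sup_X|s|\leq1$ and $|s(x)|\geq e^{-Cm^{n+1}}$, where $C$ does not depend on $x$.
\end{prop}

\begin{proof}
Let $\tau=(\tau_1,\dots,\tau_N)$ be an orthonormal basis of the sections of $A$ vanishing at $x$. As $A$ is very ample, $|\tau|\geq c$ outside $B(x,r_0)$, with $c$ independent of $x$. Put $G_j=\Lambda^j\CC^N\otimes L\otimes A^{-j}$. Let $\iota:G_j\to G_{j-1}$ be contraction with $\tau$, and let $h'$ be the wedge product with $\tau^*/|\tau|^2$. Away from $x$ we have $\iota h'+h'\iota={\rm id}$.

Cutting off a local frame, we obtain a smooth section $g_0$ of $L$ that is holomorphic on $B(x,r_0)$, has $|g_0(x)|=1$, and has $\mathcal C^n$-norm at most $e^{Cm}$. Define $g_j=h'\db g_{j-1}$ for $1\leq j\leq n$. These are smooth $G_j$-valued $(0,j)$-forms vanishing on $B(x,r_0)$, and $\|g_j\|\leq e^{Cm}$. By induction $\iota\db g_{j-1}=0$, and therefore $\iota g_j=\db g_{j-1}$.

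Put $v_{n+1}=0$. For $j=n,\dots,1$, solve
\[
\db v_j=g_j-\iota v_{j+1}
\]
by Proposition \ref{prop:dbar}, applied to $L\otimes A^{-j}$ with $m+n$ in place of $m$. The right-hand side is $\db$-closed. For $j=n$ this holds by degree, and for $j<n$ it follows from $\iota\db v_{j+1}=\iota g_{j+1}=\db g_j$. We obtain $\|v_1\|\leq e^{Cm^{n+1}}$.

The section $s=g_0-\iota v_1$ is holomorphic. As $v_1$ is smooth and $\tau(x)=0$, we have $|s(x)|=1$. The mean value inequality gives $\sup_X|s|\leq e^{Cm^{n+1}}$, and we normalize $s$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Any two K\"ahler forms are comparable, so we may use the form $\omega$ of Section 3. Let $\{\theta\}\in\NS(X)$. A change of representative alters the envelopes $V_{\theta+\vep\omega}$ by uniformly bounded amounts, so we may assume $\theta=\sum a_i\omega_i$ when estimating them.

Fix an integer $b>n$ such that $A^{b-n}\otimes K_X^{-1}$ is ample. Let $L_m=B^k$ with $k_i=\lceil ma_i\rceil+b$. The results of Section 3 apply to $L_m$, with $Cm$ in place of $m$. Its curvature form $\Theta_m$ satisfies
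\begin{equation}\label{eq:curv}
m\theta+b\omega\leq\Theta_m\leq m\theta+(b+1)\omega.
\end{equation}
Given a small $\vep>0$, take $m=\lceil(b+1)/\vep\rceil$. Then
\begin{equation}\label{eq:candidate}
\tfrac1m\log|s|\leq V_{\theta+\vep\omega}\qquad\text{for all }s\in H^0(X,L_m)\text{ with }\sup_X|s|\leq1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
Apply this with $\theta=\eta$. Since $\{\eta\}$ is nef, \eqref{eq:curv} shows that $L_m\otimes A^{-q}\otimes K_X^{-1}$ is ample for $q\leq n$. By Kodaira vanishing, Proposition \ref{prop:free} applies to $L_m$. With \eqref{eq:candidate} it gives $V_{\eta+\vep\omega}\geq-Cm^n\geq-C'\vep^{-n}$ for small $\vep$. The bound extends to $\vep\leq1$ by monotonicity.

If $\{\eta\}$ is big, Lemma \ref{lem:absorb} now gives
\begin{equation}\label{eq:Veta}
V_\eta\geq\vep\psi-C\vep^{-n},\qquad0<\vep\leq1.
\end{equation}
At a point where $\psi$ is finite, take $\vep=(-\psi)^{-1/(n+1)}$.
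\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Take $x_0=x$ and put $\nu=\nu(V_\theta,x)$. Let $\mathcal J$ be the sheaf of holomorphic germs $f$ such that $|f|^2e^{-2mV_\theta}$ is locally integrable. By \eqref{eq:curv} and Nadel vanishing \cite{Dem12},
\[
H^q(X,L_m\otimes A^{-q}\otimes\mathcal J)=0,\qquad q\geq1.
\]
By Mumford's regularity theorem \cite[Theorem 1.8.5]{Laz}, $L_m\otimes\mathcal J$ is globally generated. The stalk $\mathcal J_x$ contains a germ of order at most $m\nu$: this is the consequence of the Ohsawa--Takegoshi theorem that Bergman approximation does not increase Lelong numbers \cite[Proposition 3.1]{Dem92}. Hence $L_m$ has a section of order $d\leq m\nu$ at $x$.

Proposition \ref{prop:jet} and \eqref{eq:candidate} give $S(V_{\theta+\vep\omega},x,r)\geq\nu\log r-C\vep^{-n}$. Taking means in Lemma \ref{lem:absorb} and using Lemma \ref{lem:balls}, we obtain for small $\vep$
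\begin{equation}\label{eq:Vtheta}
S(V_\theta,x,r)\geq\nu\log r-C\vep|\log r|-C\vep^{-n}.
\end{equation}
Choose $t=R_\chi(|\log r|)$ and $\vep=\tc(t)^{-1/n}$. Then $\vep|\log r|=t$, and $\vep^{-n}\leq Ct$ by \eqref{eq:concave}. Since also $S(V_\theta,x,r)\leq\nu\log r+O(1)$, the statement holds for $V_\theta$. It follows for $\varphi$ by Corollary \ref{cor:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We may assume that $\varphi\leq0$ and that $t$ is large. Let $\vep=C_0\tc(t)^{-1/n}$ and $w$ be given by Lemma \ref{lem:MT} for the class $\{\eta\}$, and let $\psi$ be as in Theorem \ref{thm:nef}. Since $\vep^{-n}\leq Ct$, inequality \eqref{eq:Veta} gives
\begin{equation}\label{eq:barrier}
\varphi\geq2\vep u-C_2t,\qquad u:=\tfrac12(w+\psi).
\end{equation}
As $t$ varies, $u$ stays in a compact family of non-positive $\eta$-psh functions. Taking means in \eqref{eq:barrier} with $t=R_\chi(|\log r|)$ gives the uniform bound on $S(\varphi,x,r)$.

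Next, $\{\varphi<-(C_2+1)t\}\subset\{u<-t/(2\vep)\}$, and the latter set has volume at most $Ce^{-ct/\vep}$ by (F1). After rescaling $t$ by means of \eqref{eq:concave}, this is \eqref{eq:vol}.

Finally, choose a K\"ahler form $\Omega\geq\theta,\eta$ and put $v=4\vep u+t$. This function is $\Omega$-psh, and $\Omega_v^n\geq(1-4\vep)^n\Omega^n$. By \eqref{eq:barrier} we have $v<\varphi$ on $\{-\infty<\varphi<-(2C_2+1)t\}$. On the other hand $v\geq0\geq\varphi$ on $\{u\geq-t/(4\vep)\}$, and the complement of this set has volume at most $C\vep/t$. Since $\theta_\varphi^n\leq\Omega_\varphi^n$, (F3) gives
\[
\int_{\{\varphi<-(2C_2+1)t\}}\theta_\varphi^n\leq\int_{\{v<\varphi\}}\Omega_\varphi^n\leq\int_X\Omega^n-(1-4\vep)^n\int_{\{u\geq-t/(4\vep)\}}\Omega^n\leq C\vep.
\]
The total mass of $\theta_\varphi^n$ is $\vol(\{\theta\})$ by \cite[Theorem 1.1(ii)]{DDL1}. Rescaling $t$ again, we obtain \eqref{eq:tail}.
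\end{proof}

\section{Manifolds with transcendental moduli}

\subsection{A family of rational surfaces}

We need a variant of Lesieutre's example \cite{Les} in which the negative curves accumulate on one another.

Let $E\subset\PP^2$ be a smooth cubic with a flex as origin, and let $U\subset E^{10}$ be the set of tuples of distinct points. For $p\in U$, let $\Sigma_p$ be the blowup of $\PP^2$ at $p_1,\dots,p_{10}$. These surfaces form a smooth family $\Sigma\to U$. Denote by $H$ the class of a line, by $E_i$ the exceptional curves, and by $D$ the strict transform of $E$. The curve $D$ is anticanonical and $D^2=-1$.

The classes orthogonal to $D$ form the lattice
\[
\Lambda=\Big\{dH-\sum m_iE_i\ :\ 3d=\sum m_i\Big\}.
\]
Let $\Lambda_p\subset\Lambda$ be the subgroup of line bundles on $\Sigma_p$ that are trivial on $D$. It is defined by the equation $\sum m_ip_i=0$ in $E$. Consider
\[
a=3H-2E_1-E_2-\dots-E_8,\qquad b=3H-E_3-\dots-E_9-2E_{10}.
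\]
These classes lie in $\Lambda$, with $a^2=b^2=-2$ and $a\cdot b=3$. Put
\[
\gamma_t=(1-t)a+tb,\qquad\kappa=\frac{5-\sqrt5}{10},\qquad\beta=\gamma_\kappa,\qquad\beta'=\gamma_{1-\kappa}.
\]
A direct computation gives
\begin{equation}\label{eq:numbers}
\gamma_t^2=10t(1-t)-2,\qquad\beta^2=\beta'^2=0,\qquad\beta\cdot\beta'=1,\qquad\beta\cdot\gamma_t=\sqrt5\,(t-\kappa).
\end{equation}

Define $(x_0,y_0)=(1,0)$ and $(x_{k+1},y_{k+1})=(3x_k-y_k,x_k)$, and let $\alpha_k=x_ka+y_kb$. Then $x_k>y_k\geq0$, $x_k\to\infty$ and $x_k^2-3x_ky_k+y_k^2=1$. So $x_k$ and $y_k$ are coprime and $\alpha_k^2=-2$. By \eqref{eq:numbers}, $\alpha_k/(x_k+y_k)=\gamma_{t_k}$ with $t_k$ strictly increasing to $\kappa$. In particular $\beta\cdot\alpha_k<0$. Set
\[
U_k=\{p\in U:\Lambda_p=\ZZ\alpha_k\}.
\]

Below we apply compactness of quasi-psh functions and Hartogs' lemma to functions on varying fibers. This is legitimate because both results are local and the family is locally a product.

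\begin{lemma}\label{lem:surfaces}
(a) If $\Lambda_p=0$, then $\beta$ and $\beta'$ are nef on $\Sigma_p$.

\noindent(b) If $p\in U_k$, then $\Sigma_p$ contains a smooth rational curve $C_p$ of class $\alpha_k$.

\noindent(c) For every $k_0$, the union of the curves $C_p$ with $p\in\bigcup_{k\geq k_0}U_k$ is non-empty and dense in the union of all the $C_p$.
\end{lemma}

\begin{proof}
Let $C\neq D$ be an irreducible curve and $e=C\cdot D$. If $e=0$, then $C$ misses $D$ and its class lies in $\Lambda_p$. If $e\geq1$, adjunction gives $C^2\geq e-2$, so $(C+eD)^2=C^2+e^2\geq0$. Both $\beta$ and $C+eD$ have positive degree against $H$, so $\beta\cdot C=\beta\cdot(C+eD)\geq0$ by the Hodge index theorem. Also $\beta\cdot D=0$. Thus every irreducible curve that is negative on $\beta$ has its class in $\Lambda_p$. The same holds for $\beta'$, and (a) follows.

Let $p\in U_k$. Riemann--Roch gives $\chi(\Sigma_p,\alpha_k)=0$, and Serre duality gives $h^2(\alpha_k)=h^2(\alpha_k-D)=0$. Hence $H^1(\Sigma_p,\alpha_k)$ surjects onto $H^1(D,\mathcal O_D)=\CC$, and $h^0(\alpha_k)=h^1(\alpha_k)\geq1$. Some component $C_p$ of an effective divisor in this class is negative on $\beta$. By the first paragraph its class is $j\alpha_k$ with $j\geq1$. Adjunction forces $j=1$ and arithmetic genus $0$. This proves (b).

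The vector of multiplicities of $\alpha_k$ is $(2x_k,x_k,x_k+y_k,\dots,x_k+y_k,y_k,2y_k)$, which is primitive. After a change of basis in ${\rm GL}_{10}(\ZZ)$, the corresponding equation $\sum m_ip_i=0$ defines a coordinate subgroup $T_k\cong E^9$ of $E^{10}$. So $U_k$ is the complement in $T_k\cap U$ of countably many proper analytic subsets, and it is dense in $T_k\cap U$. Any $p\in U$ can be moved into $T_k$ by changing $p_2$ by $O(1/x_k)$. Therefore every $p\in U$ is the limit of a sequence $p^{(k)}\in U_k$.

Now let $p\in U_j$ and take such a sequence. The classes of the currents $[C_{p^{(k)}}]/(x_k+y_k)$ tend to $\beta$. Along a subsequence, their normalized potentials converge to the potential of a closed positive current of class $\beta$ on $\Sigma_p$. Suppose that some point of $C_p$ is not an accumulation point of the curves $C_{p^{(k)}}$. The limit current then vanishes near this point, so (F5) gives $\beta\cdot C_p\geq0$. This contradiction proves (c).
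\end{proof}

\subsection{Proof of Theorem \ref{thm:norate}}

It suffices to treat $n=3$. Indeed, if we take the product with $\PP^{n-3}$ and add the Fubini--Study form, the envelopes are simply pulled back.

Let $\pi:X_p=\PP(a\oplus b)\to\Sigma_p$ be the bundle of one-dimensional quotients, with tautological line bundle $L$. It has disjoint sections $Z\in|L-\pi^*b|$ and $Z'\in|L-\pi^*a|$. We identify $\Sigma_p$ with $Z$, so that $(L-tZ)|_Z=\gamma_t$. On the total space of the family $(X_p)$, fix a smooth form $\eta$ representing $L-\kappa(Z+Z')$. On each fiber,
\[
\{\eta\}=\pi^*\beta+(1-2\kappa)Z'=\pi^*\beta'+(1-2\kappa)Z.
\]
If $\Lambda_p=0$, these two expressions and Lemma \ref{lem:surfaces}(a) show that $\{\eta\}$ is non-negative on every curve of $X_p$, hence nef. It is then also big, since $\{\eta\}^3=(1-2\kappa)\,\beta\cdot\beta'>0$. If $p\in U_k$, then $\{\eta\}\cdot C_p=\beta\cdot\alpha_k<0$. By (F5), every $\eta$-psh function on such an $X_p$ has a positive Lelong number at each point of $C_p$.

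Take the closure in $\Sigma$ of the union of all the curves $C_p$. Let $Y$ be a non-empty relatively open subset of this closure that is relatively compact in a product chart of the family $(X_p)$. Then $Y$ is a Baire space. For $y\in Y$, let $p(y)$ be its image in $U$. We use the chart to define the balls $B(y,r)\subset X_{p(y)}$ for $r\leq r_0$, decreasing $r_0$ if necessary.

For $N\geq1$, let $Y_N$ be the set of $y\in Y$ for which some $u\in\psh(X_{p(y)},\eta)$ satisfies
\[
u\leq0\qquad\text{and}\qquad S(u,y,r)\geq-N\rho(|\log r|)\quad\text{for all }r\leq r_0.
\]
This set is closed. Indeed, let $y_i\in Y_N$ tend to $y$, with corresponding functions $u_i$. Their suprema are bounded, so a subsequence converges to a non-positive $\eta$-psh function $u$ on $X_{p(y)}$. By Hartogs' lemma, $S(u,y,r')\geq\limsup_iS(u_i,y_i,r)$ for $r'>r$, and we let $r'$ decrease to $r$. Since $\rho(s)=o(s)$, the set $Y_N$ meets none of the curves $C_p$. Hence it is nowhere dense.

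For $\gamma\in\Lambda\setminus\{0\}$, the set $Y'_\gamma=\{y\in Y:\gamma\in\Lambda_{p(y)}\}$ is closed. As $\gamma$ is a multiple of at most one $\alpha_k$, Lemma \ref{lem:surfaces}(c) shows that $Y'_\gamma$ is nowhere dense too.

By Baire's theorem there is $x\in Y$ outside all the sets $Y_N$ and $Y'_\gamma$. On $X=X_{p(x)}$ the class $\{\eta\}$ is big and nef, so $\nu(V_\eta,x)=0$. Since $x$ lies in no $Y_N$, the quotient $S(V_\eta,x,r)/\rho(|\log r|)$ is unbounded below as $r\to0$. This proves the statement for $V_\eta$.

Now let $\theta$ be a curvature form of $L$ on $X$. Suppose that a positive current in $\{\theta\}$ has generic Lelong number $t$ along $Z$. Subtracting $t[Z]$ and using (F5), we see that $\gamma_t$ is pseudoeffective. Since $\beta$ is nef, \eqref{eq:numbers} gives $t\geq\kappa$. By symmetry the same holds along $Z'$. So adding $\kappa[Z+Z']$ is a bijection from the positive currents in $\{\eta\}$ to those in $\{\theta\}$. Therefore $L$ is big and
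\[
V_\theta=V_\eta+\kappa\log|s_Zs_{Z'}|+O(1),
\]
where $s_Z$ and $s_{Z'}$ are defining sections. As $x\in Z$, we get $\nu(V_\theta,x)=\kappa$ and $S(V_\theta,x,r)\leq\kappa\log r+S(V_\eta,x,r)+C$. This proves the statement for $V_\theta$. \qed

\begin{remark}
For each $\chi\in\mathcal W^-$, all three estimates of Theorem \ref{thm:main}(ii) can fail for $\varphi=V_\eta$. To see this, define $\chi_1\in\mathcal W^-$ by $\tc_1=\tc^{1/(2n)}$, and apply Theorem \ref{thm:norate} with $\rho=1+R_\chi+R_{\chi_1}$. The bound on $S$ fails directly. It would follow from \eqref{eq:vol}, because $\varphi\leq S(\varphi,x,r)$ on $B(x,r)$, so \eqref{eq:vol} fails as well. Finally, \eqref{eq:tail} for a K\"ahler form $\Omega\geq\eta$ would give $V_\eta\in\Ec_{\chi_1}(X,\Omega)$, contradicting Corollary \ref{cor:reduce}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:ae}}

We may assume that $W$ is irreducible of dimension $e\geq1$. Let $t=(t_1,\dots,t_e)$ be a transcendence basis of $\Qb(W)$, let $K$ be an algebraic closure of this field, and let $X$ be the generic fiber over $K$. Outside a null set, a point $b\in W(\CC)$ defines an embedding of $\Qb(W)$ in $\CC$. It extends to an embedding $j:K\to\CC$ with image $\overline{\QQ(b)}$, and $X_b$ is obtained from $X$ through $j$.

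The set $X(K)$ is countable, so we may fix $x_0\in X(K)$. Let $\xi$ and $Q_T$ be given by Lemma \ref{lem:minor}. We claim that for almost every $b$ there is $C$ such that
\begin{equation}\label{eq:ae}
|Q_T(j\xi)|\geq e^{-Cm^{n+1}\log m}
\end{equation}
for all large $m$ and all maps $T$ of level $m$.

Choose a non-zero $q\in\ZZ[t]$ such that all $q\xi_i$ are integral over $\ZZ[t]$. Let $P_T$ be the norm of $q^{\deg Q_T}Q_T(\xi)$ from $\QQ(t,\xi)$ to $\QQ(t)$. It is a non-zero element of $\ZZ[t]$. Let $\zeta$ lie in a fixed ball of $\CC^e$ and have algebraically independent coordinates. Then $P_T(\zeta)$ is the product of the images of $q^{\deg Q_T}Q_T(\xi)$ under the embeddings of $\QQ(t,\xi)$ that send $t$ to $\zeta$. The images of the $q\xi_i$ are roots of monic polynomials with bounded coefficients. So each factor has modulus at most $e^{Cm^{n+1}}$, and for $\zeta=t(b)$,
\begin{equation}\label{eq:norm}
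|Q_T(j\xi)|\geq|P_T(\zeta)|\,e^{-Cm^{n+1}}.
\end{equation}

The bound on the factors also shows that the psh functions $u_T=m^{-n-1}\log|P_T|$ are locally uniformly bounded above on $\CC^e$. Their suprema on the unit polydisc are non-negative, since $P_T$ has integer coefficients. So they form a relatively compact family. By (F1), the part of a fixed ball where $u_T<-C'\log m$ has measure at most $Cm^{-cC'}$. There are at most $m^C$ maps of level $m$. For $C'$ large, the Borel--Cantelli lemma shows that almost every $\zeta$ in the ball lies in only finitely many of these sets. Since $t$ is generically finite on $W$, \eqref{eq:norm} now gives \eqref{eq:ae}.

We repeat Sections 3.2 and 4 on $X_b$, with \eqref{eq:ae} in place of \eqref{eq:liouville}. The only change is that $\vep^{-n}$ becomes $\vep^{-n}\log(2/\vep)$ in \eqref{eq:Veta} and \eqref{eq:Vtheta}. These inequalities were used with $\vep$ a constant multiple of $\tc(t)^{-1/n}$, and we needed this term to be $O(t)$. That is still the case when $\tc(t)=O(t/\log t)$. \qed

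\begin{thebibliography}{BEGZ}
\setlength{\itemsep}{1pt}

\bibitem[BB]{BB} R. Berman, B. Berndtsson, \emph{Moser--Trudinger type inequalities for complex Monge--Amp\`ere operators and Aubin's ``hypoth\`ese fondamentale''}, arXiv:1109.1263.

\bibitem[BEGZ]{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010).

\bibitem[DDL1]{DDL1} T. Darvas, E. Di Nezza, C. H. Lu, \emph{On the singularity type of full mass currents in big cohomology classes}, Compos. Math. 154 (2018), arXiv:1606.01527.

\bibitem[DDL2]{DDL2} T. Darvas, E. Di Nezza, C. H. Lu, \emph{Monotonicity of nonpluripolar products and complex Monge--Amp\`ere equations with prescribed singularity}, Anal. PDE 11 (2018).

\bibitem[De92]{Dem92} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992).

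\bibitem[De12]{Dem12} J.-P. Demailly, \emph{Analytic methods in algebraic geometry}, International Press, 2012.

\bibitem[DGL]{DGL} E. Di Nezza, V. Guedj, C. H. Lu, \emph{Finite entropy vs finite energy}, Comment. Math. Helv. 96 (2021), arXiv:2006.07061.

\bibitem[DTT]{DTT} E. Di Nezza, S. Trapani, A. Trusiani, \emph{Entropy for Monge--Amp\`ere measures in the prescribed singularities setting}, SIGMA 20 (2024).

\bibitem[Fa]{Fa} C. Favre, \emph{Points p\'eriodiques d'applications birationnelles de $\PP^2$}, Ann. Inst. Fourier 48 (1998).

\bibitem[GZ07]{GZ07} V. Guedj, A. Zeriahi, \emph{The weighted Monge--Amp\`ere energy of quasiplurisubharmonic functions}, J. Funct. Anal. 250 (2007).

\bibitem[GZ17]{GZ17} V. Guedj, A. Zeriahi, \emph{Degenerate complex Monge--Amp\`ere equations}, EMS Tracts in Mathematics 26, 2017.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. 73 (1967).

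\bibitem[HK]{HK} G. Hosono, T. Koike, \emph{On metrics with minimal singularities of line bundles whose stable base loci admit holomorphic tubular neighborhoods}, arXiv:1612.08212.

\bibitem[JR]{JR} M. Jonsson, P. Reschke, \emph{On the complex dynamics of birational surface maps defined over number fields}, J. Reine Angew. Math. 744 (2018).

\bibitem[Ko]{Ko} T. Koike, \emph{On minimal singular metrics of certain class of line bundles whose section ring is not finitely generated}, arXiv:1312.6402.

\bibitem[La]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Le]{Les} J. Lesieutre, \emph{The diminished base locus is not always closed}, Compos. Math. 150 (2014), arXiv:1212.3738.

\bibitem[L\"u]{Lu} W. L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994).

\bibitem[SA]{Polar} \emph{Smooth approximation of $\omega$-plurisubharmonic functions and the polar locus of a big class}, arXiv:2612.39721.

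\bibitem[Su]{Su} S. Su, \emph{Singularities of currents of full mass intersection}, arXiv:2503.09233.

\bibitem[Vu1]{Vu1} D.-V. Vu, \emph{Lelong numbers of currents of full mass intersection}, arXiv:2008.09219.

\bibitem[Vu2]{Vu2} D.-V. Vu, \emph{Loss of mass of non-pluripolar products}, arXiv:2101.05483.

\bibitem[Xia]{Xia} M. Xia, \emph{Transcendental b-divisors II: Monotonicity theorem}, arXiv:2603.14362.

\end{thebibliography}
\end{document}
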